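\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\Nz}{{\mathbb{Z}}_{\geq 0}}
\newcommand{\cb}{{\mathrm{cb}}}
\newcommand{\mb}{{\mathrm{mb}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Sim}{{\mathrm{Sim}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Similarity degree]{Operator algebras, and $L^2$~UHF algebras,
 of every similarity degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


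\begin{document}

\begin{abstract}
The similarity degree of a unital operator algebra is the best exponent~$d$
in an estimate $\| u \|_{\cb} \leq K \| u \|^d$
for its bounded unital representations on Hilbert space.
Pisier proved that the degree is an integer whenever it is finite,
and asked whether it takes arbitrarily large finite values.
We show that every positive integer occurs.
The algebra can be taken to be separable
and of either of the following kinds:
\begin{itemize}
\item
A simple algebra with a unique normalized trace which is the closure
of an increasing union of full matrix algebras,
with any prescribed supernatural number.
\item
A commutative semisimple algebra generated by a single operator.
\end{itemize}
Both kinds are obtained by renorming infinite tensor products,
adapting a construction of Phillips.
\end{abstract}

\maketitle

Let $A$ be a unital operator algebra,
that is, a closed unital subalgebra of the algebra $L (H)$
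of bounded operators on a Hilbert space.
By a theorem of Paulsen~\cite{Pau},
a unital representation $u$ of~$A$ on a Hilbert space
is similar to a completely contractive one
exactly when it is completely bounded,
and then $\| u \|_{\cb}$ is the least possible value of
$\| s \| \cdot \| s^{-1} \|$ for the similarity~$s.$
Pisier~\cite{PsDeg} discovered that if all bounded unital representations
of~$A$ are completely bounded,
then they satisfy a uniform estimate
$\| u \|_{\cb} \leq K \| u \|^{\alpha},$
and that the best exponent is an integer.
It is called the {\emph{similarity degree}} of~$A.$
In this paper we determine the set of values of this invariant.

Pisier also identified the degree with the {\emph{length}} of~$A.$
This is the least~$d$ for which there is a constant~$K$
such that every square matrix $x$ over~$A$ has a factorization
\[
x = \alpha_0 \Delta_1 \alpha_1 \Delta_2 \cdots \Delta_d \alpha_d,
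\qquad
\prod_{j = 0}^d \| \alpha_j \| \prod_{j = 1}^d \| \Delta_j \|
  \leq K \| x \|,
\]
in which the $\alpha_j$ are rectangular scalar matrices
and the $\Delta_j$ are diagonal matrices over~$A.$

Few values have been computed.
Finite dimensional algebras other than $\C$ have degree~$1.$
An infinite dimensional C*-algebra has degree~$2$
if and only if it is nuclear~\cite{PsNuc}.
The degree of $L (l^2)$ is~$3$ (\cite{Haa} and~\cite{PsDeg}),
and so is that of a factor of type~${\mathrm{II}}_1$
with property~$\Gamma$~\cite{Chr}.
The disk algebra has infinite degree,
by Pisier's solution of the Halmos problem~\cite{PsHal}.
For other classes there are upper bounds,
such as the bound~$5$ given in~\cite{JW}
for ${\mathcal{Z}}$-stable C*-algebras.
Pisier asked whether there are unital operator algebras
of arbitrarily large finite length~\cite{PsLen}.
As far as we know,
no operator algebra has previously been shown to have
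finite degree greater than~$3.$

We prove that every positive integer~$d$ is a similarity degree.
The first example (Theorem~\ref{T_Nil}) is commutative,
with a nilpotent ideal of codimension one.
We then show that ideals are not responsible for the phenomenon.
For every supernatural number~$N,$
there is a simple $L^2$~UHF algebra of type~$N$
with a unique normalized trace and with degree~$d$
(Theorem~\ref{T_UHF}).
There is also a semisimple singly generated algebra with degree~$d$
(Theorem~\ref{T_Comm}).
Our algebras are not selfadjoint,
and the results have no bearing on Kadison's similarity problem
for C*-algebras.

The starting point is Phillips' paper~\cite{Ph}.
There, matrix algebras are renormed by families of similarities,
and the renormed algebras are assembled into infinite tensor products.
Two features of that construction matter here.
First, the distortions of the tensor factors multiply
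(Lemma~3.17 of~\cite{Ph}).
Second, the off diagonal matrix units of a factor
can be given an arbitrarily large norm~$\gamma$
(Lemma~5.2 of~\cite{Ph}).
Once they are normalized,
the product of any two of them has norm at most~$\gamma^{-1},$
so the matrix algebra is close to a square zero extension of its diagonal.
Choosing $\gamma$ very large in comparison with all earlier data
is what produces uncountably many nonisomorphic $L^p$~UHF algebras
in Section~5 of~\cite{Ph}.
(See~\cite{GL} for a strengthening.)
The similarity degree is not considered in~\cite{Ph}.

We let the distortions multiply across blocks of exactly~$d$ tensor factors,
while keeping different blocks almost independent.
In the limit of large weights,
a block becomes a tensor product of $d$ square zero extensions of~$\C.$
Such an algebra has degree at most~$d$ for simple reasons.
The difficulty is the lower bound,
since the entries of the matrices $\Delta_j$ above
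may be arbitrary elements of the algebra, not just generators.
We construct a similarity whose distortion, about~$c^d,$
is fully visible on matrices over the algebra,
although on the algebra itself one sees only a distortion of about~$c.$

Several other ingredients have precedents.
Norms defined by bounding a set of generators,
and the rescaling argument which gives our upper bounds,
come from~\cite{PsDeg}.
Alternating products of Fourier matrices and diagonal matrices
occur in the explicit factorizations of~\cite{PsRem}.
The use of multilinear forms to build commuting nilpotent operators
goes back to Varopoulos~\cite{Var}.
The particular form we use is known in quantum information theory
as a linear cluster state,
and the first two parts of Lemma~\ref{L_Flat}
are a version of the standard computation
of the entanglement of a graph state across a cut~\cite{HEB}.

Section~\ref{Sec_Prelim} collects what we need about operator spaces.
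Section~\ref{Sec_Nil} contains the main estimate
and the answer to Pisier's question;
it uses nothing from Section~\ref{Sec_Prelim}
except the definition of the degree.
In Section~\ref{Sec_Renorm},
we transfer the estimate to renormed infinite tensor products.
In Section~\ref{Sec_Ex},
we choose the tensor factors so as to obtain
the simple examples and the singly generated examples.

\section{Matrix norms and similarity degree}\label{Sec_Prelim}

This section fixes terminology,
states the two theorems on operator spaces which our construction uses,
and derives a consequence of each.
A general reference is~\cite{BL}.

Operator spaces are assumed complete.
For a linear map~$\ph,$
we write $\ph_r$ for the map obtained by applying $\ph$
to each entry of an $r \times r$ matrix,
so that $\| \ph \|_{\cb} = \sup_{r} \| \ph_r \|.$
A {\emph{representation}} of a complex algebra is a homomorphism
to $L (H)$ for a nonzero Hilbert space~$H.$
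It need not be contractive.
The number of elements of a finite set~$S$ is denoted by~$| S |.$

\begin{dfn}[\cite{PsDeg}]\label{D_Deg}
Let $A$ be a unital operator algebra.
For $c \in [1, \infty),$ set
\[
\Theta_A (c) = \sup \big\{ \| u \|_{\cb} \colon
 {\mbox{$u$ is a unital representation of $A$ and $\| u \| \leq c$}} \big\}.
\]
The {\emph{similarity degree}} of~$A$ is the infimum of all $\alpha \geq 0$
such that $\sup_{c \geq 1} c^{- \alpha} \Theta_A (c)$ is finite.
It is $\infty$ if there is no such~$\alpha.$
\end{dfn}

\begin{dfn}\label{D_Mb}
Let $E_1,$ $E_2,$ and $E_3$ be operator spaces,
and let $\mu \colon E_1 \times E_2 \to E_3$ be bilinear.
Let $\| \mu \|_{\mb} \in [0, \infty]$ be the least constant such that
\[
\Bigg\| \Bigg( \sum_{k = 1}^r \mu (x_{j, k}, y_{k, l}) \Bigg)_{j, l} \Bigg\|
 \leq \| \mu \|_{\mb} \| x \| \cdot \| y \|
\]
for all $r \in \N,$ $x \in M_r (E_1),$ and $y \in M_r (E_2).$
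We call $\mu$ {\emph{multiplicatively bounded}}
if $\| \mu \|_{\mb} < \infty.$
\end{dfn}

The multiplication of a closed subalgebra of $L (H)$
satisfies $\| \mu \|_{\mb} \leq 1.$
If $\beta$ is a bounded linear functional and $T$ is completely bounded,
then the maps $(x, y) \mapsto \beta (x) T (y)$
and $(x, y) \mapsto \beta (y) T (x)$
satisfy $\| \mu \|_{\mb} \leq \| \beta \| \cdot \| T \|_{\cb},$
because $\| \beta \|_{\cb} = \| \beta \|.$
In particular, when the three spaces are finite dimensional,
$\| \cdot \|_{\mb}$ is a norm on the finite dimensional space
of all bilinear maps.

\begin{thm}[\cite{CS} and~\cite{PS}; see Theorem 1.5.7 of~\cite{BL}]%
\label{T_CSPS}
Let $E_1$ and $E_2$ be operator spaces,
and let $\mu \colon E_1 \times E_2 \to L (H)$
be a bilinear map with $\| \mu \|_{\mb} \leq 1.$
Then there are a Hilbert space~$K$ and complete contractions
$\alpha \colon E_1 \to L (K, H)$ and $\beta \colon E_2 \to L (H, K)$
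such that $\mu (x, y) = \alpha (x) \beta (y)$
for all $x \in E_1$ and $y \in E_2.$
\end{thm}

\begin{thm}[\cite{Bl}; see Theorem 5.2.1 of~\cite{BL}]\label{T_Bl}
Let $A$ be an operator space
with a multiplicatively bounded associative multiplication.
Then there is an injective representation $\rho$ of~$A$
such that $\rho$ and $\rho^{-1} \colon \rho (A) \to A$
are completely bounded.
\end{thm}

We need a unital version with uniform constants.

\begin{lem}\label{L_Unif}
For $j \in \Nz,$ let $A_j$ be a separable operator space
with an associative multiplication~$\mu_j$ and an identity of norm~$1.$
Suppose that $\sup_j \| \mu_j \|_{\mb} < \infty.$
Then there are $M \in [1, \infty)$
and injective unital representations $\rho_j$ of $A_j$
on separable Hilbert spaces
such that $\| \rho_j \|_{\cb} \leq M$ and $\| \rho_j^{-1} \|_{\cb} \leq M$
for all~$j.$
\end{lem}

\begin{proof}
The $c_0$~direct sum of the algebras~$A_j,$
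with the supremum matrix norms,
has multiplicatively bounded multiplication.
Let $\rho$ be a representation of it on a Hilbert space~$H$
as in Theorem~\ref{T_Bl}.
The operator $e_j = \rho (1_{A_j})$ is an idempotent
with $\| e_j \| \leq \| \rho \|.$
For $a \in A_j,$ let $\rho_j (a)$ be the restriction of $\rho (a)$ to $e_j H.$
Then $\rho_j$ is a unital representation
and $\rho (a) = \rho_j (a) e_j.$
Thus $\| \rho_j \|_{\cb} \leq \| \rho \|_{\cb}$
and $\| \rho_j^{-1} \|_{\cb} \leq \| \rho \| \cdot \| \rho^{-1} \|_{\cb}.$
Finally, compose $\rho_j$ with a faithful unital $*$-representation,
on a separable Hilbert space,
of the separable C*-algebra generated by $\rho_j (A_j).$
\end{proof}

\begin{dfn}\label{D_Sum}
Let $E_0, E_1, \ldots$ be operator spaces.
For an $r \times r$ matrix $x = (x_m)_{m \in \Nz}$
over their algebraic direct sum, set
\[
\| x \| = \sup \Bigg\| \sum_{m = 0}^{\infty} (\ph_m)_r (x_m) \Bigg\|,
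\]
the supremum being over all Hilbert spaces~$H$
and all sequences of complete contractions $\ph_m \colon E_m \to L (H).$
The completion is the {\emph{$l^1$~direct sum}} of the spaces~$E_m.$
\end{dfn}

The following properties are direct consequences of the definition.
For $r = 1$ we have $\| x \| = \sum_m \| x_m \|.$
The inclusions of the summands are completely isometric,
and the projections onto them are completely contractive.
The completely bounded norm of a linear map on the algebraic direct sum
is the supremum of the completely bounded norms
of its restrictions to the summands.

\begin{lem}\label{L_SumAlg}
In Definition~\ref{D_Sum},
suppose that each $E_m$ has a multiplication~$\mu_m$
with $\| \mu_m \|_{\mb} \leq 1.$
Then the coordinatewise multiplication~$\mu$ on the $l^1$~direct sum
satisfies $\| \mu \|_{\mb} \leq 1.$
\end{lem}

\begin{proof}
Let $\ph_m \colon E_m \to L (H)$ be complete contractions.
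Apply Theorem~\ref{T_CSPS} to $\ph_m \circ \mu_m,$
getting $K_m,$ $\alpha_m,$ and~$\beta_m.$
Set $K = \bigoplus_m K_m,$
and regard $\alpha_m$ and $\beta_m$
as having values in $L (K, H)$ and $L (H, K).$
The formulas $\alpha (x) = \sum_m \alpha_m (x_m)$
and $\beta (y) = \sum_m \beta_m (y_m)$
define complete contractions on the $l^1$~direct sum.
Since the spaces $K_m$ are orthogonal,
\[
\sum_m \ph_m (\mu_m (x_m, y_m)) = \alpha (x) \beta (y).
\]
So the bilinear map on the left has $\| \cdot \|_{\mb} \leq 1.$
Now take the supremum over all choices of the maps~$\ph_m.$
\end{proof}

\section{Tensor products of square zero extensions}\label{Sec_Nil}

Here we construct a commutative algebra with prescribed similarity degree.
The representations which give the lower bound are obtained
from a multiple of the regular representation
by changing the inner product.

For the rest of the paper, fix $d \in \N,$
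and set $[d] = \{ 1, 2, \ldots, d \}.$

\begin{ntn}\label{N_R}
For nonempty countable sets $I_1, I_2, \ldots, I_d,$
let $R = R (I_1, \ldots, I_d)$ be the commutative unital complex algebra
with generators $z_{i, k},$ for $i \in [d]$ and $k \in I_i,$
and relations
\[
z_{i, k} z_{i, l} = 0
\qquad {\mbox{for $i \in [d]$ and $k, l \in I_i.$}}
\]
For $S \subset [d],$
let $R_S$ be the span of the monomials $\prod_{i \in S} z_{i, k_i},$
with $R_{\varnothing} = \C \cdot 1.$
Then $R = \bigoplus_{S \subset [d]} R_S.$
We have $R_S R_T \subset R_{S \cup T}$ if $S$ and $T$ are disjoint,
and $R_S R_T = 0$ otherwise.
The monomials form a basis for~$R,$
and $\| \cdot \|_2$ is the norm for which this basis is orthonormal.
\end{ntn}

\begin{ntn}\label{N_Phi}
Let $n \in \N,$ set $Z = \Z / n \Z,$
and let $\omega$ be a primitive $n$-th root of unity.
Let $F = (n^{- 1/2} \omega^{k l})_{k, l \in Z}$
be the Fourier matrix, which is unitary.
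Define a function on $Z^{\{ 0, 1, \ldots, d + 1 \}}$ by
\[
\ph (k_0, k_1, \ldots, k_{d + 1})
 = F_{k_0, k_1} F_{k_1, k_2} \cdots F_{k_d, k_{d + 1}}.
\]
It has constant absolute value $n^{- (d + 1) / 2}.$
For $V \subset \{ 0, 1, \ldots, d + 1 \},$
with complement~$V^{\mathrm{c}},$
regard $\ph$ as a function on $Z^V \times Z^{V^{\mathrm{c}}},$
and define
\[
\Phi_V \colon l^2 (Z^V) \to l^2 (Z^{V^{\mathrm{c}}})
\qquad {\mbox{by}} \qquad
(\Phi_V \zeta) (l) = \sum_{k \in Z^V} \ph (k, l) \zeta (k).
\]
All $l^2$~spaces are formed using counting measure.
\end{ntn}

\begin{lem}\label{L_Flat}
Let $V, W \subset \{ 0, 1, \ldots, d + 1 \}.$
\begin{enumerate}
\item\label{L_Flat_1}
If $V \neq \varnothing$ and $0 \notin V,$ then $\| \Phi_V \| \leq 1.$
\item\label{L_Flat_2}
If $V \subset [d]$ and $| V | \geq 2,$ then $\| \Phi_V \| \leq n^{- 1/2}.$
\item\label{L_Flat_3}
If $V \cap W = \varnothing,$ $p \in l^2 (Z^V),$ and $\zeta \in l^2 (Z^W),$
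then
\[
\| \Phi_{V \cup W} (p \otimes \zeta) \|_2
 \leq \min \big( \| p \|_2 \| \Phi_W \zeta \|_2, \,
                 \| \Phi_V p \|_2 \| \zeta \|_2 \big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $k, k' \in Z^V.$
Set $\delta_j = k_j - k_j'$ for $j \in V,$
and $\delta_j = 0$ for all other integers~$j.$
The $(k', k)$ entry of $\Phi_V^* \Phi_V$ is
$\sum_{l} {\overline{\ph (k', l)}} \ph (k, l).$
In each term,
the powers of $\omega$ coming from two consecutive indices outside~$V$ cancel,
and those coming from two consecutive indices in~$V$ do not depend on~$l.$
So the absolute value of this entry is
\[
n^{- (d + 1)} \Bigg| \prod_{j \in V^{\mathrm{c}}} \,
   \sum_{l_j \in Z} \omega^{l_j (\delta_{j - 1} + \delta_{j + 1})} \Bigg|.
\]
This number is $n^{1 - | V |}$ if
\begin{equation}\label{Eq_Delta}
\delta_{j - 1} + \delta_{j + 1} = 0
\qquad {\mbox{for all $j \in V^{\mathrm{c}},$}}
\end{equation}
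and is zero otherwise.

In the situation of~(\ref{L_Flat_1}),
we can take $j = \min (V) - 1$ in~(\ref{Eq_Delta}),
getting $\delta_{\min (V)} = 0.$
So each row of $\Phi_V^* \Phi_V$ has at most $n^{| V | - 1}$ nonzero entries.
In the situation of~(\ref{L_Flat_2}),
we can also take $j = \max (V) + 1,$ getting $\delta_{\max (V)} = 0.$
Since $\min (V) \neq \max (V),$
each row then has at most $n^{| V | - 2}$ nonzero entries.
The norm of a selfadjoint matrix is at most
the largest $l^1$~norm of one of its rows.
Thus $\| \Phi_V \|^2 \leq 1$ in the first case
and $\| \Phi_V \|^2 \leq n^{-1}$ in the second.

For~(\ref{L_Flat_3}), write
\[
\Phi_{V \cup W} (p \otimes \zeta) (l)
 = \sum_{k \in Z^V} p (k) (\Phi_W \zeta) (k, l)
\]
for $l \in Z^{(V \cup W)^{\mathrm{c}}}.$
The Cauchy-Schwarz inequality gives the first bound,
and exchanging $V$ and~$W$ gives the second.
\end{proof}

The gain of $n^{- 1/2}$ as soon as two indices are grouped together
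is the source of all our lower bounds.

\begin{prp}\label{P_Key}
Let $c \in [2, \infty),$ and let $n \in \N$ satisfy $n \geq c^{2 d}.$
Let $R$ be as in Notation~\ref{N_R},
and suppose that a subset of each $I_i$ has been identified with $Z = \Z / n \Z.$
Let $\Delta_i \in M_n (R)$ be the diagonal matrix
with entries $z_{i, k}$ for $k \in Z,$ and set
\[
X = {\overline{F}} \Delta_1 {\overline{F}} \Delta_2 \cdots
      {\overline{F}} \Delta_d {\overline{F}} \in M_n (R).
\]
Then there is a unital representation $u$ of~$R$
on a finite dimensional Hilbert space such that
\[
\| u (p) \| \leq 2^d c \| p \|_2 \quad {\mbox{for all $p \in R$}}
\andeqn
\| u_n (X) \| \geq \tfrac{1}{2} c^d.
\]
\end{prp}

\begin{proof}
Sending $z_{i, k}$ to zero for $k \notin Z$
defines a unital homomorphism from $R$ to $R (Z, \ldots, Z)$
which does not increase $\| \cdot \|_2.$
So we may assume that $I_i = Z$ for all~$i.$
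Then $R_S = l^2 (Z^S).$

For $S \subset [d],$ set $S' = S \cup \{ d + 1 \}$ and
$H_S = R_S \otimes l^2 (Z) = l^2 (Z^{S'}).$
Let $u$ be the action of $R,$ by multiplication in the first tensor factor,
on
\[
H = R \otimes l^2 (Z) = \bigoplus_{S \subset [d]} H_S.
\]
Thus, for $p \in R_T$ and $\zeta \in H_S,$
we have $u (p) \zeta = p \otimes \zeta \in H_{S \cup T}$
if $S \cap T = \varnothing,$ and $u (p) \zeta = 0$ otherwise.
Give $H$ the Hilbert space norm $\| \cdot \|_H$
for which the spaces $H_S$ are orthogonal and
\begin{equation}\label{Eq_NewNorm}
\| \zeta \|_H^2 = \| \zeta \|_2^2 + c^{2 | S |} \| \Phi_{S'} \zeta \|_2^2
\qquad {\mbox{for $\zeta \in H_S.$}}
\end{equation}

We claim that $\| u (p) \| \leq c \| p \|_2$
for $T \subset [d]$ and $p \in R_T.$
This is clear if $T = \varnothing.$
In general, $u (p)$ sends distinct summands $H_S$ into orthogonal subspaces.
So it is enough to estimate $\| p \otimes \zeta \|_H$
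for $\zeta \in H_S$ with $S \cap T = \varnothing.$
If $| T | = 1,$
the first bound in Lemma~\ref{L_Flat}(\ref{L_Flat_3}) gives
\[
\| p \otimes \zeta \|_H^2
 \leq \| p \|_2^2
   \big( \| \zeta \|_2^2 + c^{2 | S | + 2} \| \Phi_{S'} \zeta \|_2^2 \big)
 \leq c^2 \| p \|_2^2 \| \zeta \|_H^2.
\]
If $| T | \geq 2,$
the second bound there and Lemma~\ref{L_Flat}(\ref{L_Flat_2}) give
\[
\| p \otimes \zeta \|_H^2
 \leq \big( 1 + c^{2 d} n^{-1} \big) \| p \|_2^2 \| \zeta \|_2^2
 \leq 2 \| p \|_2^2 \| \zeta \|_H^2.
\]
Since $c \geq 2,$ the claim follows.
Summing over the $2^d$ components of an arbitrary $p \in R,$
we get $\| u (p) \| \leq 2^d c \| p \|_2.$

Now consider~$X.$
For $a, b \in Z,$ its $(a, b)$ entry is
\[
X_{a, b} = \sum_{k_1, \ldots, k_d \in Z}
  {\overline{\ph (a, k_1, \ldots, k_d, b)}} \,
    z_{1, k_1} z_{2, k_2} \cdots z_{d, k_d}.
\]
Let $(\xi_b)_{b \in Z}$ be the standard basis of $H_{\varnothing} = l^2 (Z),$
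and regard this family as a vector $\xi \in H^n.$
Lemma~\ref{L_Flat}(\ref{L_Flat_1}) gives $\| \xi_b \|_H^2 \leq 2,$
so $\| \xi \|^2 \leq 2 n.$
The $a$-th component of $u_n (X) \xi$ is the function
$\eta_a = {\overline{\ph (a, \, \cdot \,)}} \in H_{[d]}.$
We have
\[
(\Phi_{[d]'} \eta_a) (a) = \sum_{k \in Z^{[d]'}} | \ph (a, k) |^2 = 1.
\]
So $\| \eta_a \|_H \geq c^d$ by~(\ref{Eq_NewNorm}).
Therefore $\| u_n (X) \xi \|^2 \geq n c^{2 d},$
and $\| u_n (X) \| \geq 2^{- 1/2} c^d.$
\end{proof}

\begin{rmk}\label{R_Sim}
Changing the inner product as in~(\ref{Eq_NewNorm})
amounts to conjugating by the block diagonal operator
\[
s = \bigoplus_{S \subset [d]}
   \big( 1 + c^{2 | S |} \Phi_{S'}^* \Phi_{S'} \big)^{1/2}.
\]
Each of the $d$ tensor factors of~$R$ contributes a factor~$c,$
and $\| s \| \cdot \| s^{-1} \|$ has order~$c^d.$
On a full matrix algebra,
conjugation by~$s$ has norm exactly $\| s \| \cdot \| s^{-1} \|$
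(Lemma~3.3 of~\cite{Ph}).
On~$R,$ one must pass to matrices to detect a distortion of this size.
\end{rmk}

\begin{thm}\label{T_Nil}
Let $R = R (\N, \ldots, \N).$
For $x \in M_r (R),$ let $\| x \|$ be the supremum of $\| \pi_r (x) \|$
over all unital representations $\pi$ of~$R$
which send the generators to contractions.
Then the completion $A$ of~$R$ is a separable commutative
unital operator algebra with similarity degree~$d.$
\end{thm}

\begin{proof}
The supremum is finite, since $\pi$ sends monomials to contractions.
The regular representation,
on the completion of $R$ for $\| \cdot \|_2,$
is one of the allowed representations.
Applying it to the vector~$1$ gives $\| p \|_2 \leq \| p \|$ for $p \in R.$
The direct sum of a sufficiently large set of allowed representations
is unital and completely isometric,
so $A$ is a unital operator algebra.

For $\lambda \in (\C \setminus \{ 0 \})^d,$
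let $\alpha_{\lambda}$ be the automorphism of~$R$
which multiplies $R_S$ by $\prod_{i \in S} \lambda_i.$
For $\lambda \in \{ 1, -1 \}^d$ it is completely isometric.
The projection from $R$ onto $R_S$
is the average of $\big( \prod_{i \in S} \lambda_i \big) \alpha_{\lambda}$
over these~$\lambda,$ so it is completely contractive.

Let $v$ be a bounded unital representation of~$A,$ and set $C = \| v \|.$
With $\lambda = (C^{-1}, \ldots, C^{-1}),$
the representation $v \circ \alpha_{\lambda}$ is allowed.
So $\| v |_{R_S} \|_{\cb} \leq C^{| S |},$
and summing over~$S$ gives $\| v \|_{\cb} \leq (1 + C)^d.$
Thus the degree is at most~$d.$

Let $c \geq 2,$ and choose $n,$ $X,$ and~$u$ as in Proposition~\ref{P_Key}.
Then $u$ extends to~$A,$ with $\| u \| \leq 2^d c.$
Since ${\overline{F}}$ is unitary and $\| \Delta_i \| \leq 1,$
we have $\| X \| \leq 1.$
So $\Theta_A (2^d c) \geq \frac{1}{2} c^d,$
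and the degree is at least~$d.$
\end{proof}

\section{Renorming infinite tensor products}\label{Sec_Renorm}

We now put a norm of similarity degree~$d$
on an infinite tensor product of finite dimensional C*-algebras.
The tensor factors are grouped into blocks of length~$d.$
In each factor of the $m$-th block,
the nonscalar elements of a unitary basis
are given a very large norm~$t_m^{-1},$
which plays the role of the parameter~$\gamma$ in Section~5 of~\cite{Ph}.
As $t_m \to 0,$ the block degenerates to an algebra as in Notation~\ref{N_R}.
The earlier blocks enter as coefficients,
measured with much milder weights.

We first describe the degenerate blocks,
and then deform their multiplication.

\begin{ntn}\label{N_D}
For $m \in \N$ and $i \in [d],$
fix a finite abelian group $G_{m, i}$ with more than $(m + 1)^{2 d}$ elements.
Also fix a C*-algebra $C_{m, i}$
with a basis $(w_g)_{g \in G_{m, i}}$ consisting of unitaries,
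such that $w_0 = 1$
and $w_g w_h$ is a scalar multiple of $w_{g + h}$ for all $g$ and~$h.$
Set
\[
G_m = \prod_{i = 1}^d G_{m, i},
\qquad
G_{\leq m} = \prod_{l = 1}^m G_l,
\qquad
C_m = \bigotimes_{i = 1}^d C_{m, i},
\qquad
D_m = \bigotimes_{l = 1}^m C_l,
\]
with $G_{\leq 0} = \{ 0 \}$ and $D_0 = \C.$
Using the usual inclusions,
set $G = \bigcup_m G_{\leq m}$ and $D = \bigcup_m D_m.$
Tensor products of the given basis elements
form a basis $(w_g)_{g \in G}$ for~$D$ with the same properties.
We write $\| \cdot \|_{*}$ for the C*-norm on~$D.$

For $g \in G,$ let $\ell (g)$ be the least $m \in \Nz$
such that $g \in G_{\leq m}.$
Set
\[
\gamma_m = 2^m | G_{\leq m} |
\andeqn
b_g = \gamma_{\ell (g)}^{-1} w_g.
\]
Then $b_0 = 1.$
Since $\ell (g + h) \leq \max (\ell (g), \ell (h)),$ we have
\begin{equation}\label{Eq_bb}
b_g b_h \in \{ \lambda b_{g + h} \colon | \lambda | \leq 1 \}
\end{equation}
for $g, h \in G.$
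Moreover,
\begin{equation}\label{Eq_Sum}
\sum_{g \in G} \| b_g \|_{*}
 = \sum_{g \in G} \gamma_{\ell (g)}^{-1}
 \leq \sum_{m = 0}^{\infty} 2^{- m} = 2.
\end{equation}
\end{ntn}

\begin{ntn}\label{N_L}
Let $m \in \N.$
Let $R_m$ be the algebra of Notation~\ref{N_R}
for the sets $I_i = G_{m, i} \setminus \{ 0 \}.$
For $h = (h_1, \ldots, h_d) \in G_m,$ set
\[
S (h) = \{ i \in [d] \colon h_i \neq 0 \}
\andeqn
z_h = \prod_{i \in S (h)} z_{i, h_i}.
\]
For nonempty $S \subset [d],$ set $L_{m, S} = D_{m - 1} \otimes (R_m)_S.$
Let $L_m$ be the sum of these spaces.
It is an ideal in $D_{m - 1} \otimes R_m,$
and in particular a $D_{m - 1}$-bimodule.
It has the basis
\[
b_g \otimes z_h,
\qquad g \in G_{\leq m - 1}, \quad h \in G_m \setminus \{ 0 \},
\]
and we let $\| \cdot \|_2$ be the norm for which this basis is orthonormal.

The basis elements with $| S (h) | = 1$
are called the {\emph{generators}} of~$L_m.$
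Every basis element is a product of generators.
A representation of $L_m$ is {\emph{admissible}}
if it sends the generators to contractions.
For $x \in M_r (L_m),$
let $\| x \|$ be the supremum of $\| \pi_r (x) \|$
over all admissible representations~$\pi.$
\end{ntn}

\begin{lem}\label{L_Block}
Let $m \in \N.$
\begin{enumerate}
\item\label{L_Block_Norm}
We have $\| x \|_2 \leq \| x \|$ for $x \in L_m,$
the basis elements have norm~$1,$
and $L_m$ has a completely isometric representation.
\item\label{L_Block_Aut}
An automorphism of $L_m$
which multiplies each generator by a scalar of absolute value~$1$
is completely isometric.
The projections onto the spaces $L_{m, S}$ are completely contractive.
\item\label{L_Block_Mod}
For $g \in G_{\leq m - 1},$
the maps $x \mapsto b_g x$ and $x \mapsto x b_g$ on~$L_m$
have completely bounded norm at most~$3^d.$
\item\label{L_Block_U}
There is a representation $U_m$ of $L_m$ such that
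\[
\| U_m \| \leq 2^{d + 1} (m + 1)
\andeqn
\| U_m \|_{\cb} \geq \tfrac{1}{2} (m + 1)^d,
\]
and such that
$\| (U_m)_r (b_g x) \|$ and $\| (U_m)_r (x b_g) \|$
are at most $\| (U_m)_r (x) \|$
for all $g \in G_{\leq m - 1},$ $r \in \N,$ and $x \in M_r (L_m).$
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L_Block_Norm}),
let $L_m$ act by left multiplication on $D_{m - 1} \otimes R_m,$
with the elements $b_g \otimes z_h,$ now including $h = 0,$
taken as an orthonormal basis.
By~(\ref{Eq_bb}),
a generator sends the basis vectors
to mutually orthogonal vectors of norm at most~$1.$
So this representation is admissible.
Applying it to $1 \otimes 1$ gives $\| x \|_2 \leq \| x \|.$
Basis elements, being products of generators, therefore have norm~$1.$
A sufficiently large direct sum of admissible representations
is completely isometric.

An automorphism as in~(\ref{L_Block_Aut})
permutes the admissible representations, so it is completely isometric.
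The statement about projections follows by averaging over changes of sign,
as in the proof of Theorem~\ref{T_Nil}.

For~(\ref{L_Block_Mod}), let $\pi$ be admissible.
The maps
\[
x \mapsto
 \begin{pmatrix} 0 & \pi (b_g x) \\ 0 & \pi (x) \end{pmatrix}
\andeqn
x \mapsto
 \begin{pmatrix} \pi (x) & \pi (x b_g) \\ 0 & 0 \end{pmatrix}
\]
are representations of~$L_m.$
By~(\ref{Eq_bb}), they send generators to operators of norm at most~$2.$
So they become admissible when composed with the automorphism
which multiplies $L_{m, S}$ by $2^{- | S |}.$
Thus, for $x \in M_r (L_{m, S}),$
both $\| b_g x \|$ and $\| x b_g \|$ are at most $2^{| S |} \| x \|.$
Now use~(\ref{L_Block_Aut}) and $\sum_{S \subset [d]} 2^{| S |} = 3^d.$

For~(\ref{L_Block_U}),
apply Proposition~\ref{P_Key} to~$R_m,$
with $c = m + 1$ and $n = (m + 1)^{2 d},$ getting $X$ and~$u.$
Represent $D_{m - 1}$ faithfully and unitally as a C*-algebra,
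and let $U_m$ be the restriction of $\id \otimes u$ to~$L_m.$
If $x = \sum_g b_g \otimes p_g \in L_m,$
then $\| p_g \|_2 \leq \| x \|$ for all~$g,$ by~(\ref{L_Block_Norm}).
So~(\ref{Eq_Sum}) gives
\[
\| U_m (x) \| \leq \sum_g \| b_g \|_{*} \| u (p_g) \|
 \leq 2^{d + 1} (m + 1) \| x \|.
\]
The matrix $1 \otimes X \in M_n (L_m)$ is a product of unitary scalar matrices
and diagonal matrices of generators, so has norm at most~$1.$
Its image has norm $\| u_n (X) \| \geq \frac{1}{2} (m + 1)^d.$
The last statement holds because
$U_m (b_g x) = (b_g \otimes 1) U_m (x),$
$U_m (x b_g) = U_m (x) (b_g \otimes 1),$
and $\| b_g \|_{*} \leq 1.$
\end{proof}

The map $U_m$ will no longer be a homomorphism
after we deform the multiplication.
We get around this by incorporating it in a second system of matrix norms,
and applying Lemma~\ref{L_Unif} to all the systems at once.

\begin{ntn}\label{N_A}
For $m \in \N,$ let $L_m'$ be $L_m$ with the matrix norms
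\[
\| x \|' = \max \big( \| x \|, \, \| (U_m)_r (x) \| \big)
\qquad {\mbox{for $x \in M_r (L_m).$}}
\]
Like $L_m,$ it has a completely isometric representation.
Set $L_0 = \C,$
and let $E$ be the algebraic direct sum of $L_0, L_1, L_2, \ldots.$
Let $A_0$ be the $l^1$~direct sum of these spaces.
For $j \in \N,$ let $A_j$ be the $l^1$~direct sum
in which the one summand $L_j$ is replaced by~$L_j'.$

Given $t_1, t_2, \ldots \in (0, 1],$
define a linear bijection $\theta \colon E \to D$
by $\theta (1) = 1$ on~$L_0$ and
\[
\theta (b_g \otimes z_h) = t_m^{| S (h) |} b_g w_h
\]
on the basis elements of~$L_m$ for $m \in \N.$
For $x, y \in E,$ set
\[
x * y = \theta^{-1} ( \theta (x) \theta (y) ).
\]
Juxtaposition continues to denote the original multiplication in~$L_m.$
For $m \in \N,$ define
\[
\ep_m \colon L_m \times L_m \to L_0 \oplus L_1 \oplus \cdots \oplus L_m
\qquad {\mbox{by}} \qquad
\ep_m (x, y) = x * y - x y.
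\]
\end{ntn}

Note that $\theta$ maps $L_0 \oplus \cdots \oplus L_m$ onto~$D_m,$
and that this restriction depends only on $t_1, \ldots, t_m.$
Since $C_m$ commutes with $D_{m - 1},$
the restriction of $\theta$ to $L_m$ is a $D_{m - 1}$-bimodule map.

\begin{lem}\label{L_Choice}
We have $\ep_m (x, y) = 0$
whenever $x \in L_{m, S},$ $y \in L_{m, T},$ and $S \cap T = \varnothing.$
The numbers $t_m$ can be chosen so that, for all $m \in \N,$
we have $t_m \leq \gamma_m^{-2},$
and $\| \ep_m \|_{\mb} \leq 2^{- m}$
for the matrix norms of every one of the spaces~$A_j.$
\end{lem}

\begin{proof}
Let $x = b_g \otimes z_h$ and $y = b_{g'} \otimes z_{h'}$
be basis elements of~$L_m.$
Set $S = S (h)$ and $T = S (h'),$
and write $w_h w_{h'} = \sigma w_{h + h'}$ with $\sigma \in \C.$
Then
\[
\theta (x) \theta (y) = \sigma t_m^{| S | + | T |} b_g b_{g'} w_{h + h'}.
\]
If $S \cap T = \varnothing,$
then $w_h$ and $w_{h'}$ involve different tensor factors.
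So $\sigma = 1,$ and the right hand side is $\theta (x y).$
This proves the first statement.

If $S \cap T \neq \varnothing,$ then $x y = 0,$ and
\[
\ep_m (x, y) =
\begin{cases}
\sigma t_m^{| S | + | T | - | S (h + h') |} \,
     b_g b_{g'} \otimes z_{h + h'} & h + h' \neq 0
\\
\sigma t_m^{| S | + | T |} \, \theta^{-1} (b_g b_{g'}) & h + h' = 0.
\end{cases}
\]
In both cases the exponent of $t_m$ is at least~$1,$
because $S (h + h') \subset S \cup T.$
The other factors do not depend on~$t_m,$
because $b_g b_{g'} \in D_{m - 1}.$
So, when $t_1, \ldots, t_{m - 1}$ are fixed,
$\ep_m \to 0$ as $t_m \to 0.$
The spaces $A_j$ induce only finitely many systems of matrix norms
on the finite dimensional space $L_0 \oplus \cdots \oplus L_m,$
and these do not depend on the numbers~$t_l.$
So we can choose $t_1, t_2, \ldots$ inductively.
\end{proof}

From now on, the numbers $t_m$ are fixed as in Lemma~\ref{L_Choice}.

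\begin{lem}\label{L_Coef}
For $g \in G$ and $x \in E,$
let $\beta_g (x)$ be the coefficient of $b_g$ in $\theta (x).$
Then $\beta_g$ extends to a linear functional on each~$A_j,$
with $\| \beta_g \| \leq \gamma_{\ell (g)}^{-1}.$
These functionals separate the points of~$A_j.$
\end{lem}

\begin{proof}
The functional $\beta_0$ is the projection onto~$L_0.$
Suppose $\ell (g) = m \geq 1,$
and write $g = g' + h$
with $g' \in G_{\leq m - 1}$ and $h \in G_m \setminus \{ 0 \}.$
Then
\[
\theta (b_{g'} \otimes z_h)
 = t_m^{| S (h) |} \gamma_{\ell (g')}^{-1} \gamma_m b_g.
\]
So $\beta_g (x)$ is obtained by taking
the coefficient of $b_{g'} \otimes z_h$
in the component $x_m \in L_m$ of~$x,$
and multiplying it by a positive number which is at most
$t_m \gamma_m \leq \gamma_m^{-1}.$
Both statements now follow from Lemma~\ref{L_Block}(\ref{L_Block_Norm}).
\end{proof}

\begin{lem}\label{L_Mult}
For every $j \in \Nz,$
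the multiplication $*$ extends to an associative multiplication on~$A_j,$
with an identity of norm~$1,$
and with $\| * \|_{\mb} \leq 2 + 4 \cdot 3^d.$
\end{lem}

\begin{proof}
For $g \in G,$ define linear maps $T_g, T_g' \colon E \to E$ as follows.
For $x \in L_m$ with $m > \ell (g),$
set $T_g (x) = b_g x$ and $T_g' (x) = x b_g.$
On $L_m$ with $m \leq \ell (g),$ both maps are zero.
By parts (\ref{L_Block_Mod}) and~(\ref{L_Block_U}) of Lemma~\ref{L_Block},
both have completely bounded norm at most $3^d$ on~$A_j.$

Suppose $0 \leq l < m,$ $x \in L_l,$ and $y \in L_m.$
Then $\theta (x) = \sum_{\ell (g) = l} \beta_g (x) b_g$ is in $D_{m - 1}.$
So $x * y = \theta (x) y$ and $y * x = y \theta (x).$
It follows that for arbitrary $x = (x_m)_m$ and $y = (y_m)_m$ in~$E,$
\[
x * y
 = \sum_{m = 0}^{\infty} x_m y_m + \sum_{m = 1}^{\infty} \ep_m (x_m, y_m)
  + \sum_{g \in G} \beta_g (x) T_g (y) + \sum_{g \in G} \beta_g (y) T_g' (x).
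\]
We estimate $\| \cdot \|_{\mb}$ for each of the four sums.
For the first it is at most~$1,$ by Lemma~\ref{L_SumAlg}.
For the second it is at most~$1,$ by Lemma~\ref{L_Choice}.
For each of the last two it is at most
$3^d \sum_g \| \beta_g \| \leq 2 \cdot 3^d,$
by Lemma~\ref{L_Coef} and~(\ref{Eq_Sum}).
Since $(E, *)$ is an associative algebra with identity $1 \in L_0,$
the result follows by continuity.
\end{proof}

The deformation does not affect the upper bound.

\begin{lem}\label{L_Upper}
Let $v$ be a unital representation of $(E, *),$ and let $C \in [1, \infty).$
Suppose that $\| v (x) \| \leq C$ for every $m \in \N$
and every generator $x$ of~$L_m.$
Then $v$ extends to~$A_0,$ and $\| v \|_{\cb} \leq (1 + C)^d.$
\end{lem}

\begin{proof}
For $S \subset [d],$
let $q_S \in M_2^{\otimes d}$ be the elementary tensor
whose $i$-th factor is the matrix unit $e_{1, 2}$ for $i \in S$
and is $1$ for $i \notin S.$
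Then $\| q_S \| = 1.$
Also, $q_S q_T = q_{S \cup T}$ if $S \cap T = \varnothing,$
and $q_S q_T = 0$ otherwise.

Fix $m \in \N,$ and define a linear map $\pi$ on $L_m$ by
\[
\pi (x) = C^{- | S |} q_S \otimes v (x)
\qquad {\mbox{for $x \in L_{m, S}.$}}
\]
Let $x \in L_{m, S}$ and $y \in L_{m, T}.$
If $S \cap T = \varnothing,$
then $x y = x * y$ by Lemma~\ref{L_Choice},
so $\pi (x y) = \pi (x) \pi (y).$
If $S \cap T \neq \varnothing,$
then both sides of this equation are zero.
Thus $\pi$ is a representation for the original multiplication of~$L_m,$
and it is admissible by hypothesis.
Therefore $\| v |_{L_{m, S}} \|_{\cb} \leq C^{| S |}.$
Lemma~\ref{L_Block}(\ref{L_Block_Aut}) now gives
$\| v |_{L_m} \|_{\cb} \leq (1 + C)^d.$
The same bound holds trivially for $m = 0,$
and $A_0$ is the $l^1$~direct sum of the spaces~$L_m.$
\end{proof}

\begin{thm}\label{T_Main}
Let $D$ be as in Notation~\ref{N_D}.
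Then $(A_0, *)$ is completely isomorphic, as an algebra,
to a unital operator algebra $A$ on a separable Hilbert space.
The algebra $A$ contains a dense unital copy of~$D,$
and there is $K \in [1, \infty)$ such that
\begin{equation}\label{Eq_Growth}
K^{-1} c^d \leq \Theta_A (c) \leq K c^d
\qquad {\mbox{for all $c \in [1, \infty).$}}
\end{equation}
In particular, $A$ has similarity degree~$d.$
\end{thm}

\begin{proof}
By Lemma~\ref{L_Mult},
we can apply Lemma~\ref{L_Unif} to the algebras $(A_j, *),$
getting $M$ and representations~$\rho_j.$
Set $A = \rho_0 (A_0).$
Then $\rho_0 \circ \theta^{-1}$ embeds $D$ as a dense unital subalgebra of~$A.$

Let $u$ be a unital representation of~$A$ with $\| u \| \leq c.$
The generators have norm~$1$ in~$A_0,$
so Lemma~\ref{L_Upper} applies to $u \circ \rho_0$ with $C = M c.$
Thus
\[
\| u \|_{\cb} \leq M (1 + M c)^d \leq 2^d M^{d + 1} c^d.
\]

For the lower bound, let $j \in \N.$
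By Lemma~\ref{L_Block}(\ref{L_Block_U}),
the identity map of~$E$ extends to a unital homomorphism
$\iota_j \colon A_0 \to A_j$ with
\[
\| \iota_j \| \leq 2^{d + 1} (j + 1)
\andeqn
\| \iota_j \|_{\cb} \geq \tfrac{1}{2} (j + 1)^d.
\]
Set $B = 2^{d + 1} M^2.$
The unital representation $u_j = \rho_j \circ \iota_j \circ \rho_0^{-1}$
of~$A$ satisfies
\[
\| u_j \| \leq B (j + 1)
\andeqn
\| u_j \|_{\cb} \geq \frac{(j + 1)^d}{2 M^2}.
\]
If $c \geq 2 B,$ take $j + 1$ to be the integer part of $c / B.$
This gives $\Theta_A (c) \geq (2 M^2)^{-1} (2 B)^{- d} c^d.$
If $1 \leq c < 2 B,$ the same inequality holds because $\Theta_A (c) \geq 1.$
\end{proof}

\begin{rmk}\label{R_Weights}
The norms on $A$ have a description
parallel to that in Section~5 of~\cite{Ph}.
Let $W (g)$ be the norm of $\theta^{-1} (w_g)$ in~$A_0.$
Consider all unital representations $\pi$ of~$D$
such that $\| \pi (w_g) \| \leq M W (g)$ for all $g \in G.$
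On each $D_m,$ such a representation is similar to a $*$-representation.
By Lemma~\ref{L_Upper} these representations are uniformly completely bounded,
and $\rho_0 \circ \theta^{-1}$ is one of them.
So the matrix norms $\sup_{\pi} \| \pi_r (x) \|$ on $D$
are uniformly equivalent to those coming from~$A.$
For $g \in G_{\leq m - 1}$ and $h \in G_m \setminus \{ 0 \},$
we have $W (g + h) = \gamma_{\ell (g)} t_m^{- | S (h) |}.$
Thus the large weights $t_m^{-1}$ multiply within the last block
on which a group element is supported,
but not from one block to another.
\end{rmk}

\section{Simple examples and singly generated examples}\label{Sec_Ex}

It remains to choose the algebras $C_{m, i}.$
We take them to be first full matrix algebras,
and then commutative group algebras.

A supernatural number is a formal infinite product of primes.
Following Definition~1.2 of~\cite{Ph},
a unital operator algebra on a separable Hilbert space
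is an {\emph{$L^2$~UHF algebra of type~$N$}}
if it is the closure of an increasing union of unital subalgebras
algebraically isomorphic to $M_{k_1 k_2 \cdots k_m},$ for $m \in \Nz,$
where $k_1, k_2, \ldots \geq 2$ are integers whose formal product is~$N.$
A {\emph{normalized trace}} is a continuous linear functional~$\tau$
such that $\tau (1) = 1$ and $\tau (a b) = \tau (b a)$ for all $a$ and~$b.$

\begin{thm}\label{T_UHF}
For every $d \in \N$ and every supernatural number~$N,$
there is a simple $L^2$~UHF algebra $A$ of type~$N$
which has a unique normalized trace
and satisfies~(\ref{Eq_Growth}) for some~$K.$
In particular, $A$ has similarity degree~$d.$
\end{thm}

\begin{proof}
Write $N$ as the formal product of a sequence of primes.
By grouping consecutive terms,
write it as the formal product of integers $k (m, i) > (m + 1)^d,$
for $m \in \N$ and $i \in [d].$
With $k = k (m, i),$
take $C_{m, i} = M_k$ and $G_{m, i} = (\Z / k \Z)^2.$
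Take $w_{(a, b)} = y_1^a y_2^b,$
in which $y_1$ is the cyclic shift
and $y_2$ is the diagonal matrix whose entries are the successive powers
of a primitive $k$-th root of unity.
These unitaries form a basis as in Notation~\ref{N_D}.
In the resulting basis for~$D,$
any two elements commute up to a scalar of absolute value~$1,$
and every $w_g$ with $g \neq 0$ has trace zero.

The algebra $A$ of Theorem~\ref{T_Main}
is then an $L^2$~UHF algebra of type~$N.$
We prove the remaining statements for the isomorphic algebra $(A_0, *),$
and we identify $D$ with its dense subalgebra $E$ using~$\theta.$
On each full matrix algebra~$D_l,$
the functional $\beta_0$ is the unique normalized trace.
By density, it is the unique normalized trace on~$A_0.$

For $l \in \N$ and $x \in A_0,$ set
\[
P_l (x) = \frac{1}{| G_{\leq l} |} \sum_{g \in G_{\leq l}} w_g * x * w_g^{-1}.
\]
If $x \in D_l,$
then $P_l (x)$ is an element of $D_l$
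which commutes with all $w_h$ for $h \in G_{\leq l}.$
So it is a scalar, and $P_l (x) = \beta_0 (x) \cdot 1.$
If $m > l$ and $g \in G_{\leq l},$
then conjugation by $w_g$ acts on $L_m$
as the automorphism $x \mapsto w_g x w_g^{-1}$
given by the $D_{m - 1}$-bimodule structure.
It multiplies each generator by a scalar of absolute value~$1,$
so it is isometric by Lemma~\ref{L_Block}(\ref{L_Block_Aut}).
Therefore, for every $x = (x_m)_m \in A_0,$
\begin{equation}\label{Eq_Avg}
\| P_l (x) - \beta_0 (x) \cdot 1 \| \leq \sum_{m > l} \| x_m \|,
\end{equation}
and the right hand side tends to zero as $l \to \infty.$

Now let $J \subset A_0$ be a nonzero ideal.
By Lemma~\ref{L_Coef},
there are $y \in J$ and $g \in G$ such that $\beta_g (y) \neq 0.$
The identity
$\beta_0 (y * w_g^{-1}) = \gamma_{\ell (g)}^{-1} \beta_g (y)$
holds on~$D,$ and hence on~$A_0.$
So $J$ contains an element $x$ with $\beta_0 (x) = 1.$
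The elements $P_l (x)$ are in~$J,$
and they converge to~$1$ by~(\ref{Eq_Avg}).
Thus $J$ contains an invertible element, and $J = A_0.$
\end{proof}

\begin{thm}\label{T_Comm}
For every $d \in \N,$
there is a bounded operator $a$ on a separable Hilbert space
such that the closed unital algebra $A$ generated by~$a$
is semisimple and satisfies~(\ref{Eq_Growth}) for some~$K.$
In particular, $A$ has similarity degree~$d.$
\end{thm}

\begin{proof}
Take $G_{m, i}$ to be any finite abelian group of the required size,
and take $C_{m, i}$ to be its group algebra, with the standard basis.
Let $A \cong (A_0, *)$ be as in Theorem~\ref{T_Main}.
Now $D$ is the algebra of trigonometric polynomials
on the compact dual group~${\widehat{G}}.$
Lemma~\ref{L_Coef} and~(\ref{Eq_Sum}) give
\[
\| \theta (x) \|_{*}
 \leq \sum_{g \in G} | \beta_g (x) | \cdot \| b_g \|_{*} \leq 2 \| x \|
\]
for $x \in E.$
So $\theta$ extends to a homomorphism $A_0 \to C ({\widehat{G}}).$
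The Fourier coefficients of the image of~$x$
are the numbers $\gamma_{\ell (g)}^{-1} \beta_g (x),$
so this homomorphism is injective.
Thus $A$ is commutative and semisimple.

Regard $D$ as a subalgebra of~$A.$
For $g \in G$ and $k \in \N,$
let $\Omega_{g, k}$ be the set of $a \in A$
for which there is a polynomial~$f$ with $\| f (a) - w_g \| < \frac{1}{k}.$
This set is open.
Each $D_l$ is the algebra of all functions on a finite set.
The injective functions are dense in it,
and each of them generates~$D_l.$
For $l \geq \ell (g)$ they therefore lie in $\Omega_{g, k},$
so $\Omega_{g, k}$ is dense in~$A.$
By the Baire Category Theorem,
there is an element~$a$ which lies in all the sets $\Omega_{g, k}.$
It generates~$A.$
\end{proof}

For these algebras, the degree can be expressed without matrix norms.
For a bounded unital representation~$u,$
let $\Sim (u)$ be the infimum of $\| s \| \cdot \| s^{-1} \|$
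over all invertible operators~$s$
such that $a \mapsto s u (a) s^{-1}$ is contractive.

\begin{cor}\label{C_Sim}
Let $A$ be as in Theorem~\ref{T_UHF} or Theorem~\ref{T_Comm}.
Then every bounded unital representation of~$A$
is similar to a contractive one, and
\[
K^{-2} c^d \leq \sup \big\{ \Sim (u) \colon \| u \| \leq c \big\} \leq K c^d
\]
for all $c \in [1, \infty).$
Algebras obtained for different values of~$d$
are not isomorphic as Banach algebras.
\end{cor}

\begin{proof}
Paulsen's theorem, stated at the beginning of the paper,
gives $\Sim (u) \leq \| u \|_{\cb}.$
Contractive unital representations of~$A$
have completely bounded norm at most $\Theta_A (1) \leq K,$
so $\| u \|_{\cb} \leq K \, \Sim (u).$
The estimate now follows from~(\ref{Eq_Growth}).

A Banach algebra isomorphism between two of these algebras
is a bounded unital representation of the first,
and its inverse is a bounded unital representation of the second.
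So both maps are completely bounded,
and the two algebras have the same similarity degree.
\end{proof}

Remark~\ref{R_Weights} shows where we depart from
the tensor product norms of~\cite{Ph}.
We do not know whether this is necessary.

\begin{qst}
Which similarity degrees occur
for $L^2$~UHF algebras of tensor product type,
in the sense of Definition~1.7 of~\cite{Ph}?
Which occur when the similarities used in the construction are diagonal?
\end{qst}

The algebras in Theorem~\ref{T_Comm} are algebras of continuous functions,
but they are not equipped with the supremum norm.
So our results leave open the following question of Pisier~\cite{PsLen}.

\begin{qst}
Is there a uniform algebra
whose similarity degree is finite and greater than~$2$?
\end{qst}

\end{document}
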